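\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}^2}
\newcommand{\na}{\nabla}
\newcommand{\lm}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sr}{\sqrt{\rho_0}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Local Existence of Strong and Classical Solutions to the Two-Dimensional Compressible Navier-Stokes Equations with Vacuum}
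\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liang proved that the barotropic compressible Navier-Stokes equations on the plane, with vacuum at infinity and a bulk viscosity given by a power of the density, have a unique local strong solution, and that this solution is classical for smoother compatible data. We give a short self-contained proof of both statements. In Lagrangian coordinates the velocity is the sum of an explicit term, given by the spectral theorem, and a more regular remainder, given by one contraction. Neither the data nor the domain is approximated, and no existence theorem for positive densities is used.
\end{abstract}

\section{Introduction and main results}

A viscous barotropic gas in the plane, with density $\rho\ge0$ and velocity $u=(u_1,u_2)$, obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
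(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+\na((\mu+\lm)\dv u).
\end{cases}
\end{equation}
Here $\mu>0$ is a constant and
\begin{equation}\label{laws}
P(\rho)=A\rho^\gamma,\qquad \lm(\rho)=b\rho^\beta\qquad(A>0,\ \gamma>1,\ \beta\ge0),
\end{equation}
with $b>0$ if $\beta>0$, and $\mu+b\ge0$ if $\beta=0$. In both cases $\mu+\lm\ge0$. The initial condition is
\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=\rho_0u_0(x),\qquad x\in\rr.
\end{equation}

For densities bounded away from zero, the local theory goes back to Nash \cite{Nash}. Cho-Choe-Kim \cite{CCK} and Cho-Kim \cite{CK} allowed vacuum in three dimensions, under a compatibility condition on the data. For strong solutions that condition was removed by Huang \cite{Huang} and Gong-Li-Liu-Zhang \cite{GLLZ}. The whole plane with vacuum at infinity is harder, since there the energy controls no Lebesgue norm of $u$. This case was settled by Li-Liang \cite{LL}, whose result underlies the global theories of Li-Xin \cite{LX} and Huang-Li \cite{HL}. Wang \cite{Wang} extended it to heat-conducting flows; see also Fan-Song-Wang \cite{FSW}. The proofs in \cite{LL,GLLZ,Wang} start from solutions with positive density, derive a hierarchy of nonlinear energy estimates, and pass to the limit. Our purpose is to prove the two theorems of \cite{LL} without these steps.

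Function spaces are over $\rr$ unless indicated otherwise. We write $\|\cdot\|_p$ for the norm of $L^p$, $B_N=\{|x|<N\}$, and, for fixed $q>2$ and $\eta_0>0$,
\[
Y\triangleq H^1\cap W^{1,q},\qquad \bar x\triangleq(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2).
\]

\begin{definition}
A strong solution is a pair $(\rho,u)$ for which each derivative occurring in \eqref{ns} is a locally integrable function and \eqref{ns} is satisfied almost everywhere. The data \eqref{ic} are attained as limits in the sense of distributions.
\end{definition}

\begin{theorem}[Li-Liang]\label{t1}
Let $a\in(1,2)$, and let $\rho_0\ge0$, $\rho_0\not\equiv0$, and $u_0$ satisfy
\begin{equation}\label{d1}
\bar x^a\rho_0\in L^1\cap Y,\qquad \na u_0\in L^2,\qquad \sr u_0\in L^2.
\end{equation}
If $\beta\in(0,1)$, let also, for some $\theta_0\in(0,\beta)$,
\begin{equation}\label{d2}
\lm(\rho_0)\in L^2,\qquad \bar x^{\theta_0}\na\lm(\rho_0)\in L^2\cap L^q.
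\end{equation}
Then for some $T_0>0$ there is exactly one strong solution of \eqref{ns}--\eqref{ic} on $\rr\times(0,T_0]$ with
\begin{equation}\label{c1}
\begin{cases}
\rho\in C([0,T_0];L^1\cap Y),\quad \bar x^a\rho\in L^\infty(0,T_0;L^1\cap Y),\\
\sqrt\rho\,u,\ \na u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho\,u_t\in L^\infty(0,T_0;L^2),\\
\na u\in L^2(0,T_0;H^1)\cap L^{(q+1)/q}(0,T_0;W^{1,q}),\quad \sqrt t\,\na u\in L^2(0,T_0;W^{1,q}),\\
\sqrt\rho\,u_t,\ \sqrt t\,\na u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T_0;L^2),\\
\lm(\rho)\in C([0,T_0];L^2),\ \ \bar x^{\theta_0}\na\lm(\rho)\in L^\infty(0,T_0;L^2\cap L^q)\ \text{ if }\beta\in(0,1).
\end{cases}
\end{equation}
Moreover, for some $N>0$,
\begin{equation}\label{mass}
\inf_{0\le t\le T_0}\int_{B_N}\rho(x,t)\,dx\ge\frac14\int_{\rr}\rho_0\,dx.
\end{equation}
\end{theorem}

In the second theorem we put $\theta_0=1$ when $\beta\notin(0,1)$.

\begin{theorem}[Li-Liang]\label{t2}
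In the setting of Theorem \ref{t1}, suppose that for some $\delta_0\in(0,\theta_0]$
\begin{equation}\label{d3}
\na^2u_0\in L^2,\qquad \na^2f_0\in L^2\cap L^q,\quad \bar x^{\delta_0}\na^2f_0\in L^2\quad\text{for }f_0=\rho_0,\ \lm(\rho_0),\ P(\rho_0),
\end{equation}
and that for some $g\in L^2$
\begin{equation}\label{co}
-\mu\Delta u_0-\na((\mu+\lm(\rho_0))\dv u_0)+\na P(\rho_0)=\sr g.
\end{equation}
Then, on the same time interval,
\begin{equation}\label{c2}
\begin{cases}
\na^2f\in C([0,T_0];L^2\cap L^q),\ \ \bar x^{\delta_0}\na^2f\in L^\infty(0,T_0;L^2)\ \text{ for }f=\rho,\ \lm(\rho),\ P(\rho),\\
\na^2u,\ \sqrt\rho\,u_t,\ \sqrt t\,\na u_t,\ \sqrt t\,\bar x^{-1}u_t,\ t\sqrt\rho\,u_{tt},\ t\na^2u_t\in L^\infty(0,T_0;L^2),\\
t\na^3u\in L^\infty(0,T_0;L^2\cap L^q),\\
\na u_t,\ \bar x^{-1}u_t,\ t\na u_{tt},\ t\bar x^{-1}u_{tt}\in L^2(0,T_0;L^2),\\
t\na^2(\rho u)\in L^\infty(0,T_0;L^{(q+2)/2}).
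\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{LL}. By Sobolev embedding, \eqref{c1} and \eqref{c2} make the solution classical for $t>0$; see \cite[Remark 1.1]{LL}. The hypothesis $\rho_0\not\equiv0$ is implicit in \cite{LL}, where the mass is normalized to one. It is needed for uniqueness: if $\rho_0\equiv0$, every constant velocity gives a solution.
\end{remark}

\begin{remark}
The proof works for every $a\ge1$. It also gives $u\in L^2(0,T_0;L^\infty)$, and it does not use \eqref{mass} for uniqueness.
\end{remark}

Let us describe the argument. In Lagrangian coordinates the density is explicit, and the velocity $v$ solves
\[
\rho_0v_t-Lv=-\na P(\rho_0)+\dv\cN .
\]
The operator $L$ does not depend on time, and $\cN$ vanishes with the deformation $E=\int_0^t\na v\,ds$. Three observations then suffice. First, on the energy space the coefficient $\rho_0$ is represented by a bounded self-adjoint operator, and vacuum only gives this operator a kernel. The solution $v^0$ for $\cN=0$ is therefore explicit, and \eqref{co} enters only through the formula for $v^0$. Second, the estimates for $v^0$ carry a weight $\sqrt t$, but $\|E\|_\infty=O(\sqrt t)$ supplies exactly this weight. So $\cN$ lies in an unweighted space, and $v-v^0$ is found from one linear energy estimate and a contraction. Third, the contraction estimate also compares $v(t)$ with $v(\tau t)$. This bounds $tv_{tt}$ with no further energy estimate.

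Several ingredients are borrowed. Danchin \cite{Dan} solved \eqref{ns} by a contraction in Lagrangian coordinates when there is no vacuum. The Hilbert space treatment of degenerate linear equations is classical \cite{Sho}, and dilation in time is Angenent's parameter trick \cite{Ang}. The use of a Hardy inequality of Lions \cite[Appendix B]{Lions} together with the decay of the density is the key idea of \cite{LL}. Lemma \ref{lbd} rests on a cancellation exploited by Wang \cite{Wang}. The uniqueness argument follows Danchin-Mucha \cite{DM}; compare Germain \cite{Ge}. What we need of these ideas is proved below. We use without proof only textbook facts, chiefly the Sobolev, Poincar\'e and trace inequalities, the boundedness of Riesz transforms on $L^p$ for $1<p<\infty$, and the spectral theorem for bounded self-adjoint operators.

Section 2 contains the stationary estimates and the change of variables. The Lagrangian solution is constructed in Section 3, and its higher regularity is obtained in Section 4. In Section 5 we return to Eulerian coordinates and prove uniqueness.

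\section{Preliminaries}

Put $P_0=P(\rho_0)$ and $\lm_0=\lm(\rho_0)$, and fix $N_0\ge1$ such that $B_{N_0}$ carries at least half of the initial mass. Until further notice, $C$ depends only on the fixed parameters, on $N_0$ and $\int\rho_0$, and on the norms in \eqref{d1}--\eqref{d2}. Since $Y\subset L^\infty$, $\bar x\ge1$ and $|\na\log\bar x|\le C$, the hypotheses give
\begin{equation}\label{data}
\bar x\rho_0,\ \bar xP_0\in L^1\cap Y,\qquad \lm_0-\lm(0)\in Y.
\end{equation}
Here $\lm(0)=0$ if $\beta>0$, and $\lm(0)=b$ if $\beta=0$.

We shall use the standard inequalities
\begin{gather}
\|fh\|_{H^1}\le C(\|f\|_\infty+\|\na f\|_q)\|h\|_{H^1},\qquad \|fh\|_Y\le C\|f\|_Y\|h\|_Y,\label{prod}\\
\|f\|_p\le C(p)\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p}\qquad(2\le p<\infty).\label{gn}
\end{gather}
Let $\nu\triangleq\frac12-\frac1q\in(0,\frac12)$. Sobolev's inequalities applied to $f(\sqrt t\,\cdot)$ give, for $t>0$,
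\begin{equation}\label{sob}
t^{1/q}\|f\|_{2q/(q-2)}\le C\big(\|f\|_2+\sqrt t\|\na f\|_2\big),\qquad
\|f\|_\infty\le C\big(t^{-1/2}\|f\|_2+t^\nu\|\na f\|_q\big).
\end{equation}

For matrices, $|\cdot|$ is the Euclidean norm, the divergence is taken by rows, and $(\na v)_{ij}=\partial_jv_i$. Set
\[
\bA G\triangleq\mu G+(\mu+\lm_0)(\tr G)I,\qquad Lv\triangleq\dv(\bA\na v)=\mu\Delta v+\na((\mu+\lm_0)\dv v).
\]
The energy space and its inner product are
\[
V\triangleq\{v\in H^1_{\rm loc}(\rr;\rr):\ \sr v,\ \na v\in L^2\},\qquad
\langle v,\vp\rangle\triangleq\int(\rho_0v\cdot\vp+\bA\na v:\na\vp).
\]
Thus $\|v\|_V$ is equivalent to $\|\sr v\|_2+\|\na v\|_2$. Note that $V$ contains the constants.

\begin{lemma}\label{lV}
The space $V$ is complete, $C_0^\infty$ is dense in it, and
\begin{equation}\label{hardy}
\|\bar x^{-1}v\|_{H^1}+\|\rho_0v\|_{H^1}\le C\|v\|_V,\qquad \|\rho_0v\|_Y\le C(\|v\|_V+\|\na v\|_q).
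\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the mean of $v$ over $B_{N_0}$. Then
\[
|m|\,\|\sqrt{\rho_0}\|_{L^2(B_{N_0})}\le\|\sr v\|_2+C\|v-m\|_{L^2(B_{N_0})},
\]
so Poincar\'e's inequality gives $\|v\|_{H^1(B_1)}\le C\|v\|_V$. For $r>1$, the Cauchy-Schwarz inequality along rays and the trace inequality yield
\[
\int_{S^1}|v(r\omega)|^2d\omega\le2\int_{S^1}|v(\omega)|^2d\omega+2\log r\,\|\na v\|_2^2\le C(1+\log r)\|v\|_V^2.
\]
Since $\eta_0>0$, the right side is integrable against $\bar x^{-2}r\,dr$. Hence $\|\bar x^{-1}v\|_2\le C\|v\|_V$. Now \eqref{hardy} follows from $|\na(\bar x^{-1}v)|\le|\na v|+C|\bar x^{-1}v|$, the factorization $\rho_0v=(\bar x\rho_0)(\bar x^{-1}v)$, and \eqref{data}--\eqref{gn}. Completeness is a consequence.

By truncation of the components, bounded fields are dense in $V$. Let $v\in V$ be bounded, and let $\chi\in C_0^\infty$ equal $1$ near $0$. In two dimensions $\|\na(\chi(\cdot/R))\|_2$ does not depend on $R$. So $\chi(\cdot/R)v$ is bounded in $V$, and converges weakly to $v$ as $R\to\infty$. After mollification we see that the subspace $C_0^\infty$ is weakly dense, hence dense.
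\end{proof}

The next two lemmas concern the operator $L$.

\begin{lemma}\label{lell}
If $\na v\in L^2$ and $Lv=f$, then
\[
\|\na v\|_{H^1}\le C(\|f\|_2+\|\na v\|_2),\qquad \|\na v\|_Y\le C(\|f\|_{L^2\cap L^q}+\|\na v\|_2).
\]
\end{lemma}

\begin{proof}
Let $\pi=(2\mu+\lm_0)\dv v$, $\omega=\partial_1v_2-\partial_2v_1$ and $\na^\perp=(-\partial_2,\partial_1)$. Then $\pi,\omega\in L^2$ and $f=\na\pi+\mu\na^\perp\omega$. Hence $\na\pi$ and $\na\omega$ are obtained from $f$ by Riesz transforms, and $\pi$, $\omega$ satisfy the stated bounds. So does $\dv v$, by \eqref{prod}, because $(2\mu+\lm_0)^{-1}$ differs from a constant by an element of $Y$. Finally, $\na v$ is obtained from $\dv v$ and $\omega$ by Riesz transforms.
\end{proof}

\begin{lemma}\label{lbd}
Let $v\in V$, $\na^2v\in L^2$ and $Lv=\sr f+\dv F$, where $f\in L^2$ and $F\in L^1\cap L^2$. Then
\[
\|v\|_\infty\le C\big(\|v\|_V+\|\na^2v\|_2+\|f\|_2+\|F\|_1\big).
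\]
\end{lemma}

\begin{proof}
Denote the sum in parentheses by $Q$. By Lemma \ref{lV} we may test the equation with constants, and we find $\int\sr f=0$. Therefore
\[
\big|\widehat{\sr f}(\xi)\big|\le C|\xi|^{1/2}\int|x|^{1/2}\sr|f|\le CQ|\xi|^{1/2}.
\]
Write the equation as
\[
\mu\Delta v+(\mu+\lm(0))\na\dv v=\sr f+\dv\big(F-(\lm_0-\lm(0))(\dv v)I\big).
\]
The last matrix has $L^1$ norm at most $CQ$, and the symbol on the left has an inverse of size at most $C|\xi|^{-2}$. So $|\hat v(\xi)|\le CQ|\xi|^{-3/2}$ for $0<|\xi|\le1$. Also $\int_{|\xi|>1}|\hat v|\le C\|\na^2v\|_2$. Thus the restriction of $\hat v$ to $\xi\ne0$ is integrable, and its inverse transform $\tilde v$ satisfies $\|\tilde v\|_\infty\le CQ$. Since $\na v\in L^2$, the difference $v-\tilde v$ is a constant. It is bounded by $CQ$ because $\|\sr(v-\tilde v)\|_2\le CQ$.
\end{proof}

Finally, we recall the Lagrangian form of \eqref{ns}. Let $X(y,t)=y+\int_0^tu(X(y,s),s)\,ds$ be the flow of $u$. We call it \emph{regular} if the maps $X(\cdot,t)$ are $C^1$ diffeomorphisms of $\rr$ and $\na X$ takes its values in a compact set of matrices with positive determinant. We write $f\circ X$ for $f(X(y,t),t)$, and
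\[
v=u\circ X,\quad G=\na v,\quad E=\cI G\triangleq\int_0^tG\,ds,\quad J=\det(I+E),\quad M=(I+E)^{-1}.
\]
Thus $\na X=I+E$. Define
\begin{equation}\label{sigma}
\Sigma(E,G)\triangleq J\Big(\mu GM+\big((\mu+\lm_0J^{-\beta})\tr(GM)-P_0J^{-\gamma}\big)I\Big)M^{\top}.
\end{equation}

\begin{lemma}\label{llag}
Let $\rho,u\in H^1_{\rm loc}(\rr\times(0,T))$. Suppose that $\rho$ is continuous on $\rr\times[0,T]$ with initial value $\rho_0$, and that $u$ has a regular flow. Then \eqref{ns} holds in the sense of distributions if and only if $\rho\circ X=\rho_0/J$ and
\begin{equation}\label{lag}
\rho_0v_t=\dv\Sigma(E,G).
\end{equation}
\end{lemma}

\begin{proof}
Put $\dot f\triangleq f_t+u\cdot\na f$. For smooth $f$,
\begin{equation}\label{chain}
(\na f)\circ X=\na(f\circ X)M,\qquad \dot f\circ X=(f\circ X)_t.
\end{equation}
Composition with $X$ is continuous on $L^1_{\rm loc}$, so \eqref{chain} extends by mollification to $f\in H^1_{\rm loc}(\rr\times(0,T))$. Since $J_t=J(\dv u)\circ X$, the mass equation says that $(J\,\rho\circ X)_t=0$. Given this, the momentum equation reads $\rho\dot u=\dv\mathbb T$, where $\mathbb T=\mu\na u+((\mu+\lm)\dv u-P)I$. For $\vp\in C_0^1$ and almost every $t$, a change of variables gives
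\[
\int(\rho\dot u\cdot\vp+\mathbb T:\na\vp)\,dx=\int\big(\rho_0v_t\cdot(\vp\circ X)+\Sigma(E,G):\na(\vp\circ X)\big)\,dy.
\]
As $\vp\circ X$ ranges over all of $C_0^1$, the lemma follows.
\end{proof}

\section{Lagrangian estimates (I)}

In this section $0<t\le T\le1$, constants do not depend on $T$, and $L^p_TB$ stands for $L^p(0,T;B)$. With $\cN(E,G)\triangleq\Sigma(E,G)-\Sigma(0,G)$, equation \eqref{lag} becomes
\begin{equation}\label{eq}
\rho_0v_t-Lv=-\na P_0+\dv\cN(E,G),\qquad G=\na v,\quad E=\cI G.
\end{equation}
We need only one property of $\cN$, which is read off from \eqref{sigma}. Each of its entries is a finite sum of terms
\begin{equation}\label{form}
m\,\phi(E)\,f,\qquad m\in\{1,\lm_0\},\quad f\in\{G_{ij},P_0\},\quad \phi\in C^\infty(\{|E|\le\tfrac12\}),\quad\phi(0)=0.
\end{equation}
Our goal is the following result, in which
\[
\psi(t)\triangleq\|\sr v_t\|_2+\|G\|_{H^1}+\|v\|_\infty .
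\]

\begin{proposition}\label{pro}
There is $T_1>0$, depending on the same quantities as $C$, such that for each $T\le T_1$ equation \eqref{eq} has a solution on $(0,T)$ with $\sr v(t)\to\sr u_0$ in $L^2$ as $t\to0$,
\begin{equation}\label{p1}
\sup_{0<t\le T}\big(\|v\|_V+\sqrt t\,\psi\big)+\int_0^T\Big(\psi^2+t\|v_t\|_V^2+t\|G\|_Y^2+\|G\|_Y^{(q+1)/q}\Big)dt\le C,
\end{equation}
and
\begin{equation}\label{p2}
|E|\le\tfrac12,\qquad \|E(t)\|_Y\le Ct^{1/q}.
\end{equation}
\end{proposition}

The proof, given after three lemmas, uses four Banach spaces. The nonlinear term and the remainder will lie in the spaces $Z$ and $W$ of functions that \emph{vanish at $t=0$} and have finite norms
\begin{align*}
\|F\|_Z&\triangleq\|F_t\|_{L^2_TL^2}+\|F\|_{L^\infty_TH^1}+\|F\|_{L^2_TY},\\
\|w\|_W&\triangleq\|w_t\|_{L^2_TV}+\|\sr w_t\|_{L^\infty_TL^2}+\|\na w\|_Z.
\end{align*}
The deformation and the full velocity gradient will lie in the spaces with norms
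\begin{align*}
\|E\|_\cE&\triangleq\|t^{-1/2}E\|_{L^\infty_TL^\infty}+\|t^{-1/q}\na E\|_{L^\infty_TL^q}+\|E_t\|_{L^4_TL^4},\\
\|G\|_\cG&\triangleq\|\cI G\|_\cE+\|G\|_{L^\infty_TL^2}+\|\sqrt t\,G_t\|_{L^2_TL^2}+\|\sqrt t\,G\|_{L^\infty_TH^1}+\|\sqrt t\,G\|_{L^2_TY}.
\end{align*}

Define bounded operators $K:V\to V$ and $R:L^2\to V$ by
\[
\langle Kv,\vp\rangle=\int\rho_0v\cdot\vp,\qquad \langle RF,\vp\rangle=-\int F:\na\vp .
\]
Then $K$ is self-adjoint, $0\le K\le1$, and $\|K^{1/2}v\|_V=\|\sr v\|_2$. By Lemma \ref{lV},
\begin{equation}\label{abs}
\rho_0w_t-Lw=\dv F\quad\Longleftrightarrow\quad Kw_t+(1-K)w=RF.
\end{equation}

\begin{lemma}\label{llin}
For $F\in Z$, equation \eqref{abs} has a unique solution $w\triangleq\cS F$ in $W$, and $\|\cS F\|_W\le C\|F\|_Z$.
\end{lemma}

\begin{proof}
For $\ve>0$, the problem $(K+\ve)w_t+(1-K)w=RF$, $w(0)=0$, is a linear ordinary differential equation in $V$. Its solution lies in $H^2(0,T;V)$, and $w_t(0)=0$ because $F(0)=0$. Differentiating and pairing with $w_t$, we get
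\[
\frac12\frac d{dt}\langle(K+\ve)w_t,w_t\rangle+\|w_t\|_V^2=\langle Kw_t,w_t\rangle+\langle RF_t,w_t\rangle.
\]
By Gronwall's inequality, $\|\sr w_t\|_{L^\infty_TL^2}+\|w_t\|_{L^2_TV}\le C\|F_t\|_{L^2_TL^2}$. A weak limit in $H^1(0,T;V)$ as $\ve\to0$ solves \eqref{abs} and obeys the same bound. By \eqref{hardy}, $Lw=\rho_0w_t-\dv F$ is then bounded by $C\|F\|_Z$ in $L^\infty_TL^2\cap L^2_TL^q$, and Lemma \ref{lell} bounds $\|\na w\|_Z$.

If $F=0$, pairing \eqref{abs} with $w$ gives $\frac12\frac d{dt}\langle Kw,w\rangle+\|w\|_V^2=\langle Kw,w\rangle$. Hence $\langle Kw,w\rangle=0$, and then $w=0$.
\end{proof}

Next we solve \eqref{eq} without its nonlinear term. The statements about $tv^0_t$ and \eqref{co} are needed only in Section 4.

\begin{lemma}\label{lfree}
There is $v^0\in C^\infty((0,1];V)$ with $\rho_0v^0_t-Lv^0=-\na P_0$ and $\|\sr(v^0-u_0)\|_2\le C\sqrt t$, such that both $z=v^0$ and $z=tv^0_t$ satisfy
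\begin{gather}
\|z\|_V+\sqrt t\,\big(\|\sr z_t\|_2+\|\na z\|_{H^1}\big)+t\|z_t\|_V+t^{1-1/q}\|\na z\|_Y\le C,\label{f1}\\
\|\sr z_t\|_{L^2_TL^2}+\|\sqrt t\,z_t\|_{L^2_TV}+\|\na z\|_{L^2_TH^1}+\|\na z\|_\cG\le C.\label{f2}
\end{gather}
If \eqref{co} holds, then also
\begin{equation}\label{f3}
\|z_t\|_{L^2_TV}+\|\sr z_t\|_{L^\infty_TL^2}+\|\na z\|_{L^\infty_TH^1}\le C(1+\|g\|_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=R(\bA\na u_0-P_0I)$, and define by the spectral theorem
\[
v^0(t)\triangleq u_0+\zeta(t,K)r,\qquad \zeta(t,\ka)\triangleq\int_0^t\ka^{-1}e^{s-s/\ka}ds\quad(0<\ka\le1),\qquad\zeta(t,0)\triangleq1.
\]
Each $t$-derivative of $\zeta$ is bounded uniformly in $\ka$ when $t$ stays away from $0$, so $v^0$ is smooth in $t>0$. Since $\ka\zeta_t+(1-\ka)\zeta=1$, the equation for $v^0$ follows from \eqref{abs}. Since $0\le\zeta\le e$ and $\ka\zeta^2\le e^2t$, we have $\|v^0\|_V\le C$ and $\|\sr(v^0-u_0)\|_2\le C\sqrt t$.

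For either choice of $z$ we have $z_t=k(t,K)r$, where $k(t,0)=0$ and $|k(t,\ka)|\le C\ka^{-1}e^{-t/(2\ka)}$. Hence, uniformly in $\ka$,
\begin{equation}\label{k}
(\ka+\sqrt{\ka t}+t)|k|\le C,\qquad \int_0^1(\ka+t)k^2dt\le C.
\end{equation}
This gives all the bounds on $z_t$ in \eqref{f1}--\eqref{f2}, and in particular $\|tv^0_t\|_V\le C$. By \eqref{gn} and \eqref{hardy},
\[
\|\rho_0z_t\|_q\le C\|\sr z_t\|_2^{2/q}\|z_t\|_V^{1-2/q}\le Ct^{1/q-1}.
\]
The bounds on $\na z$ in $H^1$ and in $Y$ now follow from Lemma \ref{lell}, because
\begin{equation}\label{Lz}
Lv^0=\rho_0v^0_t+\na P_0,\qquad L(tv^0_t)=\rho_0(tv^0_t)_t-\rho_0v^0_t.
\end{equation}
In turn, \eqref{sob} gives $\|\na z\|_\infty\le Ct^{-1/2}$, and \eqref{gn} gives
$\|\na z\|_{L^4_TL^4}^2\le C\|\na z\|_{L^\infty_TL^2}\|\na z\|_{L^2_TH^1}$.
Together with $\|\na z\|_Y\le Ct^{1/q-1}$, these bound $\|\cI\na z\|_\cE$, and hence $\|\na z\|_\cG$.

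If \eqref{co} holds, then $\langle r,\vp\rangle=-\int\sr g\cdot\vp$ for $\vp\in C_0^\infty$, and so for all $\vp\in V$. Thus $|\langle r,\vp\rangle|\le\|g\|_2\|K^{1/2}\vp\|_V$. By the Riesz representation theorem, $r=K^{1/2}r'$ with $\|r'\|_V\le\|g\|_2$. Then $z_t=K^{1/2}k(t,K)r'$, and \eqref{f3} follows from \eqref{k}, \eqref{Lz} and Lemma \ref{lell}.
\end{proof}

The third lemma contains all the nonlinear estimates of the construction.

\begin{lemma}\label{lnl}
We have
\begin{equation}\label{n1}
\|F\|_\cG\le CT^\nu\|F\|_Z,\qquad \|EG\|_Z\le C\|E\|_\cE\|G\|_\cG.
\end{equation}
If $E,\tilde E\in\cE$ and $G,\tilde G\in\cG$ have norms at most $\Lambda$, and $\Lambda\sqrt T\le1/2$, then
\begin{equation}\label{n2}
\|\cN(E,G)-\cN(\tilde E,\tilde G)\|_Z\le C(\Lambda)\big(\|E-\tilde E\|_\cE+\|G-\tilde G\|_\cG\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|F\|_Z=1$. Then $\|F(t)\|_2\le\sqrt t$. So $\|F\|_{L^4_TL^4}\le C\sqrt T$ by \eqref{gn}, and $\|F\|_\infty\le C(1+t^\nu\|F\|_Y)$ by \eqref{sob}. Since $\int_0^t\|F\|_Yds\le\sqrt t$, we obtain $\|\cI F\|_\cE\le CT^\nu$. The other terms of $\|F\|_\cG$ are at most $\sqrt T$.

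Next let $\|E\|_\cE=\|G\|_\cG=1$, and expand the derivatives of $EG$. Since $|E|\le\sqrt t$, the product vanishes at $t=0$, and the terms in which $E$ is not differentiated are controlled by the three weighted norms of $G$. For the other terms, H\"older's inequality and \eqref{sob} give
\begin{align*}
\|E_tG\|_{L^2_TL^2}&\le\|E_t\|_{L^4_TL^4}\|G\|_{L^4_TL^4}\le1,\\
\||\na E||G|\|_2&\le t^{1/q}\|G\|_{2q/(q-2)}\le C,\\
\||\na E||G|\|_q&\le t^{1/q}\|G\|_\infty\le C\big(t^{-\nu}+\sqrt t\|G\|_Y\big).
\end{align*}
The last function is bounded in $L^2(0,T)$ because $\nu<1/2$. This proves \eqref{n1}.

Under the hypotheses of \eqref{n2} we have $|E|,|\tilde E|\le1/2$. For $\phi$ as in \eqref{form} and any first derivative $\partial$ in space or time,
\begin{equation}\label{comp}
|\phi(E)-\phi(\tilde E)|\le C|E-\tilde E|,\qquad
|\partial(\phi(E)-\phi(\tilde E))|\le C|\partial(E-\tilde E)|+C|E-\tilde E||\partial\tilde E|.
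\end{equation}
Hence $\|\phi(E)-\phi(\tilde E)\|_\cE\le C\|E-\tilde E\|_\cE$ and $\|\phi(E)\|_\cE\le C\Lambda$. Moreover $\|P_0\|_\cG\le C$, and multiplication by $\lm_0$ is bounded on $Z$, by \eqref{data} and \eqref{prod}. So \eqref{n2} follows from \eqref{form} and the product estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}]
By \eqref{f2} we can fix $\Lambda\ge2(1+\|\na v^0\|_\cG)$ independent of $T$. Let $\Lambda\sqrt T\le1/2$. On the closed unit ball of $\cG$ centered at $\na v^0$, consider the map
\[
\Gamma(G)\triangleq\na v^0+\na\cS\cN(\cI G,G).
\]
Since $\cN(0,0)=0$, Lemmas \ref{llin} and \ref{lnl} give
\[
\|\Gamma(G)-\na v^0\|_\cG\le CT^\nu,\qquad \|\Gamma(G)-\Gamma(\tilde G)\|_\cG\le CT^\nu\|G-\tilde G\|_\cG.
\]
For small $T$, the map $\Gamma$ is therefore a contraction of the ball. Let $G$ be its fixed point, $E=\cI G$, $\cN=\cN(E,G)$, and
\begin{equation}\label{split}
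v\triangleq v^0+w,\qquad w\triangleq\cS\cN,\qquad\text{so that}\quad\|w\|_W+\|\cN\|_Z\le C.
\end{equation}
Then $\na v=G$, and $v$ solves \eqref{eq} with the required initial value. The bounds \eqref{f1}, \eqref{f2} and \eqref{split} give \eqref{p2}, and all of \eqref{p1} except for the term $\|v\|_\infty$ in $\psi$. For this term, note that $\|\cN\|_1\le C\|E\|_2(\|G\|_2+\|P_0\|_2)\le C$. Lemma \ref{lbd}, applied to \eqref{eq}, yields $\|v\|_\infty\le C(1+\|G\|_{H^1}+\|\sr v_t\|_2)$.
\end{proof}

\section{Lagrangian estimates (II)}

We keep the solution \eqref{split}. In Lemmas \ref{ldil} and \ref{lsp} we impose two more smallness conditions on $T$, neither of which involves \eqref{d3} or \eqref{co}. A time $T\le T_1$ that meets both is the $T_0$ of Theorems \ref{t1} and \ref{t2}.

\begin{lemma}\label{ldil}
If $T$ is small, then $\|tw_t\|_W\le C$.
\end{lemma}

\begin{proof}
For $\tau\in[\frac12,1)$ put $f^\tau(t)=f(\tau t)$. This operation has norm at most $2$ on $Z$, $W$ and $\cG$; in particular $\|G^\tau\|_\cG\le\Lambda$. We have $\rho_0(w^\tau)_t=\tau\dv(\bA\na w+\cN)^\tau$, so that
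\[
w^\tau=\cS\big(\cN^\tau-(1-\tau)(\bA\na w+\cN)^\tau\big),\qquad \cN^\tau=\cN(\tau\cI G^\tau,G^\tau).
\]
Subtract $w=\cS\cN$ and apply Lemmas \ref{llin} and \ref{lnl}:
\begin{align*}
\|w^\tau-w\|_W&\le C(1-\tau)+C\|G^\tau-G\|_\cG\\
&\le C(1-\tau)+C\|(\na v^0)^\tau-\na v^0\|_\cG+CT^\nu\|w^\tau-w\|_W.
\end{align*}
The middle term is at most $C(1-\tau)$, by \eqref{f2} and the identity
\[
\na v^0-(\na v^0)^\tau=\int_\tau^1(t\na v^0_t)^\sigma\,\frac{d\sigma}\sigma .
\]
For small $T$ the last term is absorbed, and $(w-w^\tau)/(1-\tau)$ is bounded in $W$. As $\tau\to1$ this quotient tends to $tw_t$ in the sense of distributions. The lemma follows by weak-$*$ compactness.
\end{proof}

In the remainder of this section we assume \eqref{d3} and \eqref{co}, and $C$ may also depend on the norms there and on $T$.

\begin{lemma}\label{ltime}
We have
\begin{equation}\label{h1}
\begin{aligned}
&\sup_{0<t\le T}\Big(\psi+\sqrt t\|v_t\|_V+t\big(\|\sr v_{tt}\|_2+\|G_t\|_{H^1}+\|v_t\|_\infty\big)\Big)\\
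&\qquad+\int_0^T\big(\|v_t\|_V^2+t^2\|v_{tt}\|_V^2\big)dt\le C.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{f3}, \eqref{split} and Lemma \ref{ldil}, the left side of \eqref{f3} is bounded for $z=v$ and for $z=tv_t$. This gives \eqref{h1} except for the terms $\sqrt t\|v_t\|_V$, $\|v\|_\infty$ and $t\|v_t\|_\infty$. The first is bounded because $t\|v_t\|_V^2$ and its derivative $\|v_t\|_V^2+2\langle v_t,tv_{tt}\rangle$ are integrable. The second is bounded by the last inequality of Section 3. For the third, we differentiate \eqref{eq} and \eqref{form}:
\[
Lv_t=\rho_0v_{tt}-\dv\cN_t,\qquad |\cN_t|\le C|G|(|G|+P_0)+C|E||G_t|.
\]
Thus $\cN_t\in L^2$ and $\|\cN_t\|_1\le C/t$, and Lemma \ref{lbd} gives $\|v_t\|_\infty\le C/t$.
\end{proof}

\begin{lemma}\label{lsp}
If $T$ is small, then
\begin{equation}\label{h2}
\|G\|_Y+\|\na G\|_Y\le Ct^{1/q-1},\qquad\text{and hence}\quad \na E\in C([0,T];Y).
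\end{equation}
\end{lemma}

\begin{proof}
Since $t\na w=\cI(\na w+t\na w_t)$, Lemma \ref{ldil} gives $\|\na w\|_Y\le Ct^{-1/2}$. With \eqref{f1} this bounds $\|G\|_Y$. Next, by \eqref{hardy}, \eqref{gn} and \eqref{h1},
\begin{equation}\label{h3}
\|\rho_0v_t\|_Y\le C\big(\|v_t\|_V+\|G_t\|_2^{2/q}\|G_t\|_{H^1}^{1-2/q}\big)\le Ct^{1/q-1}.
\end{equation}

For $h\in\rr\setminus\{0\}$ let $Df=(f(\cdot+h)-f)/|h|$. Applying $D$ to \eqref{eq}, we get
\[
LDv=D(\rho_0v_t)+\na\big(DP_0-(D\lm_0)\dv v(\cdot+h)\big)-\dv D\cN.
\]
By \eqref{d3}, $\|DP_0\|_Y+\|D\lm_0\|_Y\le C$. For a term \eqref{form},
\[
D(m\phi(E)f)=m\phi(E)\,Df+D(m\phi(E))\,f(\cdot+h),
\]
and \eqref{prod}, \eqref{p2} and \eqref{comp} give
\[
\|m\phi(E)\|_Y\le C_0T^{1/q},\qquad \|D(m\phi(E))\|_Y\le C(1+\|DE\|_Y).
\]
Here and in the next line $C_0$ denotes a constant as in Section 3, independent of $T$, \eqref{d3} and \eqref{co}. Since $\|DG\|_2\le\psi\le C$, Lemma \ref{lell} and \eqref{h3} yield
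\[
\|DG\|_Y\le C_0T^{1/q}\|DG\|_Y+Ct^{1/q-1}\Big(1+\int_0^t\|DG\|_Y\,ds\Big).
\]
For fixed $h$, the function $\|DG\|_Y$ is integrable in time. If $C_0T^{1/q}\le1/2$, Gronwall's inequality gives $\|DG\|_Y\le Ct^{1/q-1}$ uniformly in $h$. Letting $h\to0$ proves \eqref{h2}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Existence.} Let $v$ be the solution \eqref{split} with $T=T_0$, and put $X(y,t)=y+\int_0^tv(y,s)\,ds$. By \eqref{p1} and \eqref{p2},
\[
|X-y|\le C,\qquad |\na X-I|\le\tfrac12,\qquad E\in C([0,T_0];Y).
\]
So each $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\rr$, and we may define $(\rho,u)$ by
\[
\rho\circ X=\rho_0/J,\qquad u\circ X=v.
\]
Then $X$ is a regular flow of $u$. Away from $t=0$ the field $v$ is bounded, so $(y,t)\mapsto(X,t)$ is bi-Lipschitz there. Hence $\rho,u\in H^1_{\rm loc}(\rr\times(0,T_0))$, and \eqref{ns} holds by Lemma \ref{llag}.

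To transfer the estimates, note that $\bar x\circ X$ is comparable to $\bar x$, and that $M-I$ and $J^{-p}-1$ belong to $C([0,T_0];Y)$ for each real $p$. The map $f\circ X\mapsto f$ is therefore bounded, uniformly in $t$, on the Lebesgue spaces, on $H^1$ and on $Y$, with or without a power of $\bar x$ as weight. It preserves $C([0,T_0];L^p)$ for $1\le p<\infty$, since it preserves the dense subspace of continuous functions with compact support. By \eqref{chain} and \eqref{prod},
\begin{equation}\label{tr1}
\|\na f\|_{H^1}\le C\|\na(f\circ X)\|_{H^1},\qquad \|\na f\|_Y\le C\|\na(f\circ X)\|_Y.
\end{equation}
Moreover $\|\sqrt\rho f\|_2=\|\sr f\circ X\|_2$ and, by \eqref{hardy},
\begin{equation}\label{tr2}
[f]\triangleq\|\sqrt\rho f\|_2+\|\na f\|_2+\|\bar x^{-1}f\|_2\le C\min\{\|f\circ X\|_V,\ \|f\|_{H^1}\}.
\end{equation}

For $f=\rho$, $\lm(\rho)$, $P(\rho)$ and $p=1$, $\beta$, $\gamma$ respectively,
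\begin{equation}\label{den}
f\circ X=f_0J^{-p},\qquad |\na f|\circ X\le C(|\na f_0|+|f_0||\na E|).
\end{equation}
The function $\bar x^a\rho_0$ is bounded, and so is $\bar x^{\theta_0}\lm_0$ when $\beta>0$, because $\theta_0\le\beta$. Thus \eqref{den} gives the first and last lines of \eqref{c1}. The assertions about $u$ and $\na u$ follow from \eqref{p1}, \eqref{tr1} and \eqref{tr2}. Next, $u_t=\dot u-u\cdot\na u$ with $\dot u\circ X=v_t$. We have $\|u\cdot\na u\|_2\le C\psi$, and $\|u\cdot\na u\|_{H^1}\le C\psi^2$ by \eqref{prod}. Therefore
\begin{equation}\label{ut}
\|\sqrt\rho\,u_t\|_2\le C\psi,\qquad [u_t]\le C(\|v_t\|_V+\psi^2).
\end{equation}
Since $\sqrt t\,\psi^2\le C\psi$, the remaining assertions of \eqref{c1} follow from \eqref{p1}. In particular the solution is strong. Since $(\rho u)\circ X=\rho_0v/J$, the momentum is continuous in $L^2$ with initial value $\rho_0u_0$. Finally, \eqref{mass} holds with $N=N_0+\sup|X-y|$, because $B_N$ then contains $X(B_{N_0},t)$.

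\emph{Uniqueness.} Let $(\rho,u)$ be any strong solution of \eqref{ns}--\eqref{ic} in the class \eqref{c1}. Since $\na u\in L^1(0,T_0;W^{1,q})$ and $\bar x^{-1}u\in L^\infty(0,T_0;L^2)$, the Cauchy-Lipschitz theorem provides a regular flow $X$. By \eqref{c1} and the mass equation, $\rho,u\in H^1_{\rm loc}(\rr\times(0,T_0))$. So Lemma \ref{llag} applies, and $v=u\circ X\in L^\infty(0,T_0;V)$ solves \eqref{lag}. Moreover,
\[
\|\sr v_t\|_2\le\|\sqrt\rho\,u_t\|_2+\|\sqrt\rho\,u\|_2\|\na u\|_\infty\in L^1(0,T_0),
\]
so $\sr v$ is absolutely continuous with values in $L^2$. Letting $t\to0$ in $\int\rho u\cdot\vp\,dx=\int\rho_0v\cdot(\vp\circ X)\,dy$, $\vp\in C_0^\infty$, shows that its initial value is $\sr u_0$.

Let $\tilde v$, $\tilde G$, $\tilde E$ come from a second such solution, and put $z=v-\tilde v$. By \eqref{sigma} and the regularity of both flows, there are $c,C>0$, depending on the two solutions, such that
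\begin{gather*}
\big(\Sigma(E,G)-\Sigma(E,\tilde G)\big):\na z\ge\mu J|\na z\,M|^2\ge c|\na z|^2,\\
|\Sigma(E,\tilde G)-\Sigma(\tilde E,\tilde G)|\le C(1+|\tilde G|)|E-\tilde E|.
\end{gather*}
By Lemma \ref{lV} we may test the difference of the two equations \eqref{lag} with $z$. This gives
\[
\frac d{dt}\|\sr z\|_2^2+c\|\na z\|_2^2\le C\big(1+\|\tilde G\|_\infty^2\big)\|E-\tilde E\|_2^2\le Ct\big(1+\|\tilde G\|_\infty^2\big)\int_0^t\|\na z\|_2^2\,ds.
\]
By \eqref{c1}, $t\|\tilde G\|_\infty^2$ is integrable. Gronwall's inequality, applied to $\|\sr z\|_2^2+c\int_0^t\|\na z\|_2^2ds$, shows that $z=0$ in $V$. The two flows coincide, and hence so do the two solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Now $E,\na E\in C([0,T_0];Y)$ by \eqref{h2}. Let $f$ be as in \eqref{den}, leaving aside the constant function $\lm$ when $\beta=0$. Then $f_0,\na f_0\in Y$. So $(\na^2f)\circ X=\na\big(\na(f_0J^{-p})M\big)M$ belongs to $C([0,T_0];L^2\cap L^q)$, and
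\[
|\na^2f|\circ X\le C\big(|\na^2f_0|+|\na f_0|+f_0(|\na E|+|\na^2E|)\big).
\]
Since $\bar x^{\delta_0}f_0\in L^\infty$ and $\bar x^{\delta_0}\na f_0,\ \bar x^{\delta_0}\na^2f_0\in L^2$, the first line of \eqref{c2} follows.

Similarly $(\na^2u)\circ X=\na(GM)M$, so \eqref{h1} and \eqref{h2} give
\begin{equation}\label{e1}
\|u\|_\infty+\|\na u\|_{H^1}+t\|\na u\|_Y+t\|\na^2u\|_Y\le C.
\end{equation}
This contains the assertions about $\na^2u$ and $\na^3u$. By the Leibniz rule it also bounds $t\na^2(\rho u)$ in $L^2\cap L^q\subset L^{(q+2)/2}$. The assertions about $\sqrt\rho\,u_t$, $\na u_t$ and $\bar x^{-1}u_t$ follow from \eqref{ut} and \eqref{h1}.

It remains to treat $\na^2u_t$ and $u_{tt}$. By \eqref{e1}, $\|u\cdot\na u\|_{H^2}\le C/t$. With \eqref{h1} and \eqref{tr1} this yields
\begin{equation}\label{e2}
\|\dot u\|_\infty+\|\na\dot u\|_{H^1}+\|u_t\|_\infty+\|\na u_t\|_{H^1}\le C/t,
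\end{equation}
which includes the bound on $t\na^2u_t$. The second material derivative satisfies $\ddot u\circ X=v_{tt}$ and
\[
\ddot u-u_{tt}=u\cdot\na\dot u+u\cdot\na u_t+u_t\cdot\na u.
\]
By \eqref{prod}, \eqref{e1} and \eqref{e2}, the right side has $H^1$ norm at most $C/t$. Hence, by \eqref{tr2},
\[
t\|\sqrt\rho\,u_{tt}\|_2\le t\|\sr v_{tt}\|_2+C,\qquad t[u_{tt}]\le Ct\|v_{tt}\|_V+C.
\]
By \eqref{h1} the first function is bounded and the second is square integrable. This proves \eqref{c2}.
\end{proof}

\end{document}
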